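\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
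\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\title{A short proof of the consistency of axiom $\mathcal{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poveda proved that his axiom $\Ax$ is consistent with Vop\v{e}nka's Principle, and hence that there can be a stationary class of supercompact cardinals while every supercompact is $C^{(1)}$-supercompact. We give a short proof of this theorem. Our iteration makes a cardinal tall with a prescribed target whenever this can be forced by a suitable poset, and the tails of the iteration themselves show that it can. The proof yields a strengthening of $\Ax$, starts from an almost huge cardinal instead of a huge one, and does not use the GCH. It also shows that $\Ax+I_0$ is equiconsistent with $I_0$ plus a proper class of inaccessibles.
\end{abstract}

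\maketitle

\tableofcontents

\section{Introduction}

Magidor \cite{Mag} showed that $\ZFC$ does not decide the position of the first strongly compact cardinal: it may be the first measurable, and it may be the first supercompact. A similar \emph{identity crisis} occurs just above supercompactness. Let $C^{(n)}$ be the class of ordinals $\theta$ with $V_\theta\prec_{\Sigma_n}V$. Following Bagaria \cite{Bag}, call $\delta$ \emph{$C^{(n)}$-supercompact} if, for each $\gamma>\delta$, some $\gamma$-supercompactness embedding with critical point $\delta$ sends $\delta$ into $C^{(n)}$. Bagaria asked how this notion compares with supercompactness. Hayut, Magidor and Poveda \cite{HMP} proved that the first supercompact can fail to be $C^{(1)}$-supercompact, and also that it can be $C^{(n)}$-supercompact.

The second result concerns a single cardinal. To treat all supercompacts at once, Poveda \cite{Pov} introduced an axiom $\Ax$ (Definition~\ref{def:A}) under which every supercompact is $C^{(1)}$-supercompact. Assuming the GCH and a huge cardinal, he built a model of $\Ax$ and Vop\v{e}nka's Principle \cite[Theorem~4.1]{Pov}. The purpose of this note is to give a simpler proof, which also needs less.

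\begin{MAIN}
Suppose that $\kappa$ is almost huge. Then there is a generic extension $V[G]$ such that $V[G]_\kappa$ satisfies $\ZFC+\Ax+{}$Vop\v{e}nka's Principle. In this model the supercompact cardinals form a stationary class, and each of them is $C^{(1)}$-supercompact with inaccessible targets.
\end{MAIN}

Poveda also obtained $\Ax$ together with Woodin's axiom $I_0$, starting from a normal measure that concentrates on critical points of $I_0$ embeddings respecting any given predicate \cite[\S4.3]{Pov}. We obtain it from $I_0$ and a proper class of inaccessibles (Theorem~\ref{thm:I0}). This is optimal, since $\Ax$ asserts that there is such a class.

\smallskip

Axiom $\Ax$ asks for tall embeddings whose target is a prescribed successor inaccessible $\theta$. As in \cite{Pov}, we fix a set $\cS$ of indiscernibles and force every successor inaccessible to belong to $\cS$. The difference lies in what is transferred by indiscernibility. In \cite{Pov} it is a ground model extender: an embedding of the final model with target $\lambda\in\cS$ is restricted to $V$, exchanged for one with target $\theta$, and lifted again. For this the iteration has to be moved correctly by all the extenders involved, and has to anticipate generics for its own images. The construction accordingly uses a preparatory forcing for a definable well-ordering, a coding of $\cS$ into the cardinal structure, regressive Kurepa trees, the gap forcing theorem and the definability of the ground model.

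Here we transfer the statement
\begin{center}
\emph{``some suitably closed poset forces $\delta$ to be tall with target $\lambda$''.}
\end{center}
If $\delta$ is tall with target $\lambda$ in the final model, then a tail of the iteration witnesses this statement. By indiscernibility it holds with $\theta$ in place of $\lambda$. So it is enough to force, at the stage devoted to $\theta$, all the instances of tallness with target $\theta$ that can be forced. No embedding has to be restricted to $V$, the iteration need not be definable or coherent, and none of the five tools just listed is needed.

Several ingredients are taken from \cite{Pov}: the indiscernibles, the removal of inaccessibles by collapsing along a generic club, the use of term forcing to control a product of iterations, and the passage from tallness to $C^{(1)}$-supercompactness. Forcing whatever is forceable and persistent is the idea behind the maximality principles of \cite{HamMP,Fuchs}. The large cardinals are preserved by master condition arguments modelled on those of Brooke-Taylor \cite{BT} and Dimonte and Friedman \cite{DF}. No result of these papers is assumed; we quote only textbook facts, for which we refer to \cite{Cum,Kan}.

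\smallskip

Section~\ref{sec:prelim} contains the preliminaries. In \S\ref{sec:axiom} we formulate a strengthening $\Ax^*$ of $\Ax$ and derive its effect on supercompacts. We force $\Ax^*$ in \S\ref{sec:forcing}, and deal with Vop\v{e}nka's Principle in \S\ref{sec:VP} and with $I_0$ in \S\ref{sec:I0}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Large cardinal notions}

Let $j\colon V\to M$ be an elementary embedding into a transitive class, with $\crit(j)=\delta$ and $j(\delta)=\theta$. It witnesses that $\delta$ is
\begin{itemize}
\item \emph{tall with target $\theta$} if $M^\delta\s M$;
\item \emph{stationary-correct superstrong with target $\theta$} if $V_\theta\s M$ and every subset of $\theta$ that is stationary in $M$ is stationary in $V$;
\item \emph{almost huge} if $M^{<\theta}\s M$.
\end{itemize}
A \emph{successor inaccessible} is an inaccessible that is not a limit of inaccessibles. An inaccessible $\kappa$ is \emph{Vop\v{e}nka} if, for every sequence $\langle B_\alpha\mid\alpha<\kappa\rangle$ of structures in $V_\kappa$ with a common language, some $B_\alpha$ embeds elementarily into some $B_\beta$ with $\alpha<\beta$. Finally, $I_0(\lambda)$ says that $L(V_{\lambda+1})$ has an elementary self-embedding with critical point below $\lambda$.

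\begin{fact}[{\cite[\S\S23--24]{Kan}}]\label{fact:VP}
If $\kappa$ is Vop\v{e}nka, then $V_\kappa$ satisfies Vop\v{e}nka's Principle, and stationarily many $\delta<\kappa$ are extendible, hence supercompact, in $V_\kappa$.
\end{fact}

We need two standard properties of tallness: it is local, and it survives distributive forcing (cf.\ \cite{HamTall}). We include the proof because we must keep track of the target. For $\delta$ inaccessible, a \emph{$(\delta,\theta)$-witness} is an elementary embedding $e\colon H(\delta^+)\to N$ such that $N$ is transitive, $\crit(e)=\delta$, $e(\delta)=\theta$, and $e(V_\delta)$ is closed under $\delta$-sequences.

\begin{lemma}\label{lem:tall}\hfill
\begin{enumerate}
\item $\delta$ is tall with target $\theta$ iff there is a $(\delta,\theta)$-witness, iff there is one in $H(\theta^+)$. In particular, this property depends only on $\mathcal{P}(\theta)$.
\item If $\delta$ is tall with target $\theta$, then it remains so in any set-generic extension with no new $\delta$-sequences of ordinals.
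\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j\colon V\to M$ witnesses tallness, then $j\rest H(\delta^+)$ is a $(\delta,\theta)$-witness, because $\theta$ is regular in $M$.

Conversely, let $e$ be a witness and put $A=e(V_\delta)$. Let $j\colon V\to M$ be the ultrapower by the extender consisting of the $\delta$-complete ultrafilters $\{X\s V_\delta\mid a\in e(X)\}$ for $a\in A$. It is well-founded, since any countable sequence of seeds from $A$ is itself a seed. As usual, $\crit(j)=\delta$, $j(\delta)=\theta$, $j(V_\delta)=A$ and
\begin{equation}\label{eq:seeds}
M=\{j(f)(a)\mid \dom(f)=V_\delta,\ a\in A\}.
\end{equation}
A sequence $\langle j(f_i)(a_i)\mid i<\delta\rangle$ can be computed in $M$ from $j(\langle f_i\mid i<\delta\rangle)\rest\delta$ and $\langle a_i\mid i<\delta\rangle\in A$. Hence $M^\delta\s M$. Moreover, \eqref{eq:seeds} gives $|j(H(\delta^+))|\leq 2^\delta\cdot|A|=|\theta|$, so $j\rest H(\delta^+)$ is a witness in $H(\theta^+)$.

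(2) Let $V[g]$ be such an extension, by a separative poset $\bP$, and let $j$ be as in \eqref{eq:seeds}. A dense open subset of $j(\bP)$ in $M$ has the form $D=j(f)(a)$, where each $f(x)$ is dense open in $\bP$. Choose $p_x\in g\cap f(x)$ for $x\in V_\delta$. This family belongs to $V$, so some $p\in g$ lies below every $p_x$, and then $j(p)\in D$. Thus $j[g]$ generates an $M$-generic filter $h$, and $j$ lifts to $j\colon V[g]\to M[h]$. The lift satisfies \eqref{eq:seeds} with functions from $V[g]$ and the same set $A$, which is still closed under $\delta$-sequences. As in (1), it follows that $M[h]$ is closed under $\delta$-sequences in $V[g]$.
\end{proof}

\subsection{Forcing notions}

A poset is \emph{$\mu$-closed} (\emph{$\mu$-directed-closed}) if its decreasing sequences of length ${<}\mu$ (directed subsets of size ${<}\mu$) have lower bounds. Two posets are \emph{equivalent} if their Boolean completions are isomorphic. Full-support products respect equivalences and projections. An \emph{Easton iteration} takes direct limits at inaccessibles and inverse limits elsewhere. We identify its conditions with their restrictions to their supports.

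\begin{fact}[see \cite{Cum}]\label{fact:forcing}
Let $\nu$ be an uncountable regular cardinal and $|\bA|<\nu$.
\begin{enumerate}
\item \textup{(Easton)} If $\bT$ is $\nu$-closed, then every sequence of ordinals of length ${<}\nu$ in an extension by $\bA\times\bT$ lies in the extension by $\bA$.
\item \textup{(Laver)} If $\bA$ forces that $\dot\bB$ is $\nu$-closed, then the term forcing $\bT$ of $\dot\bB$ is $\nu$-closed, and the identity is a projection from $\bA\times\bT$ onto $\bA*\dot\bB$.
\item If $\kappa$ is Mahlo, then an Easton iteration of length $\kappa$ whose proper initial segments have size ${<}\kappa$ is $\kappa$-cc.
\end{enumerate}
\end{fact}

For $\theta$ inaccessible, let $\bC(\theta)$ be the poset of closed bounded subsets of $\theta$ that contain no inaccessible, ordered by end-extension. For each $\mu<\theta$ the set
\[
\bC_\mu(\theta)=\{c\in\bC(\theta)\mid c=\emptyset\text{ or }\max(c)>\mu\}
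\]
is dense. It is also $\mu$-directed-closed, because an ordinal above $\mu$ of cofinality ${<}\mu$ is singular. So $\bC(\theta)$ is a poset of size $\theta$ that keeps $\theta$ inaccessible and makes it non-Mahlo.

\section{Axiom $\Ax^*$ and its consequences}\label{sec:axiom}

\begin{definition}[Poveda \cite{Pov}]\label{def:A}
Axiom $\Ax$ asserts that the inaccessibles form a proper class and that, whenever $\delta$ is stationary-correct superstrong with an inaccessible target $\lambda$, it is tall with target $\theta$ for each successor inaccessible $\theta\in(\delta,\lambda)$.
\end{definition}

It is easier to force a statement whose hypothesis and conclusion have the same form.

\begin{definition}
Axiom $\Ax^*$ asserts that the inaccessibles form a proper class and that, whenever $\delta$ is tall with a Mahlo target $\lambda$, it is tall with target $\theta$ for each successor inaccessible $\theta\in(\delta,\lambda)$.
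\end{definition}

By Lemma~\ref{lem:tall}(1), $\Ax^*$ is a first-order sentence.

\begin{prop}\label{prop:A}
$\Ax^*$ implies $\Ax$.
\end{prop}

\begin{proof}
Let $j\colon V\to M$ witness that $\delta$ is stationary-correct superstrong with inaccessible target $\lambda$. Then $j(V_\delta)=V_\lambda$ is closed under $\delta$-sequences, so $\delta$ is tall with target $\lambda$ by Lemma~\ref{lem:tall}(1). The set of inaccessibles below $\lambda$ is the same in $M$ and $V$. It is stationary in $M$, hence in $V$. So $\lambda$ is Mahlo and $\Ax^*$ applies.
\end{proof}

The next proof adapts the argument given for $\Ax$ in \cite[\S3]{Pov}.

\begin{prop}\label{prop:C1}
Under $\Ax^*$, every supercompact cardinal is $C^{(1)}$-supercompact with inaccessible targets.
\end{prop}

\begin{proof}
Let $\delta$ be supercompact, let $\gamma>\delta$, and let $\theta>\gamma$ be a successor inaccessible. Take a $\theta$-supercompactness embedding $j\colon V\to M$ with critical point $\delta$. Then $j\rest H(\delta^+)\in M$, so in $M$ the cardinal $\delta$ is tall with the Mahlo target $j(\delta)>\theta$. By $\Ax^*$ in $M$, it is tall with target $\theta$ there. The same holds in $V$, since $\mathcal{P}(\theta)\s M$.

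Now let $i\colon V\to N$ be the ultrapower by a normal fine measure on $\mathcal{P}_\delta(\gamma)$. As $\theta>\gamma$ is inaccessible, $i(\theta)=\theta$. So $N$ has an embedding $k\colon N\to N'$ witnessing that $i(\delta)$ is tall with target $\theta$. A $\gamma$-sequence of elements of $N'$ belongs to $N$, and therefore to $N'$, because $\gamma<i(\delta)$. Thus $k\circ i$ is a $\gamma$-supercompactness embedding that sends $\delta$ to the inaccessible $\theta$. Every inaccessible belongs to $C^{(1)}$.
\end{proof}

\section{The proof of the main theorem}

\subsection{Forcing $\Ax^*$}\label{sec:forcing}

We first describe a single step of the iteration.

\begin{definition}
A poset \emph{splits at} a cardinal $\gamma$ if it is equivalent to some $\bA*\dot\bB$, where $|\bA|\leq2^\gamma$ and $\bA$ forces that $\dot\bB$ is $\nu$-closed, for $\nu=(2^\gamma)^+$ as computed in the ground model.

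Let $\theta$ be inaccessible and let $\mu<\theta$ be regular and uncountable. We write $\Phi(\delta,\mu,\theta)$ if there is a poset $\bR$ such that
\begin{enumerate}
\item $\bR$ is $\mu$-directed-closed and $|\bR|\leq\theta$;
\item $\bR$ splits at club many $\gamma<\theta$;
\item $\bR$ forces that $\delta$ is tall with target $\theta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
For $\mu$ and $\theta$ as above, there is a $\mu$-directed-closed poset of size at most $2^\theta$ which forces that
\begin{enumerate}
\item $\theta$ is the first inaccessible above $\mu$;
\item every $\delta<\mu$ that satisfies $\Phi(\delta,\mu,\theta)$ in the ground model is tall with target $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\theta$ stays inaccessible in any extension with the following property:
\begin{itemize}
\item[$(\dagger)$] for unboundedly many $\gamma<\theta$, all its $\gamma$-sequences of ordinals lie in one intermediate extension by a poset of size ${<}\theta$.
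\end{itemize}

For each $\delta<\mu$ with $\Phi(\delta,\mu,\theta)$ choose a witnessing poset $\bR_\delta$, and force with the full-support product $\bR=\prod_\delta\bR_\delta$. It has size at most $\theta^\mu=\theta$. For club many $\gamma\in(\mu,\theta)$ all the $\bR_\delta$ split at $\gamma$, say as $\bA_\delta*\dot\bB_\delta$. For such a $\gamma$, Fact~\ref{fact:forcing}(2) gives natural projections
\[
\textstyle\prod_\delta\bA_\delta\times\prod_\delta\bT_\delta\ \longrightarrow\ \prod_\delta(\bA_\delta*\dot\bB_\delta)\ \longrightarrow\ \prod_\delta\bA_\delta .
\]
The middle poset is equivalent to $\bR$, the poset $\prod_\delta\bT_\delta$ is $(2^\gamma)^+$-closed, and $|\prod_\delta\bA_\delta|\leq(2^\gamma)^\mu=2^\gamma$. So $(\dagger)$ holds by Fact~\ref{fact:forcing}(1), and $\theta$ stays inaccessible.

Next force with $\bC_\mu(\theta)$, and work in the resulting model. Let $E$ consist of $\mu$ and the strong limit cardinals above $\mu$ in the generic club. For $\alpha\in E$ let $\alpha^E$ be the next element of $E$. Force with the full-support product
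\[
\textstyle\prod_{\alpha\in E}\Col((2^\alpha)^+,\alpha^E).
\]
At each limit point $\gamma$ of $E$, this is the product of a poset of size at most $2^\gamma$ and a $(2^\gamma)^+$-closed poset. So $(\dagger)$ holds again, and $\theta$ stays inaccessible. If $\rho\in(\mu,\theta)$ was inaccessible before this last step, then $\rho\notin E$. Hence $(2^\alpha)^+<\rho<\alpha^E$ for some $\alpha\in E$, and $\rho$ is collapsed. This proves (1).

The three-step iteration is $\mu$-directed-closed and has size at most $2^\theta$. For each $\delta$ as in (2), the final model is a generic extension of the extension by $\bR_\delta$, with no new $\delta$-sequences of ordinals. So (2) follows from Lemma~\ref{lem:tall}(2).
\end{proof}

Let $\cS$ be a nonempty set of inaccessibles with no largest element, and let $\kappa=\sup\cS$. We write $C$ for the closure of $\cS\cup\{\omega\}$ in $\kappa$, and $\cS^*$ for the set of members of $\cS$ that are limit points of $\cS$. For $\varepsilon\in C$ put
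\[
\varepsilon'=\min(\cS\setminus(\varepsilon+1))\qquad\text{and}\qquad\mu_\varepsilon=((2^\varepsilon)^+)^V.
\]

\begin{definition}[Main iteration]\label{def:iteration}
An \emph{$\cS$-iteration} is an Easton iteration $\langle\bP_\xi,\dot\bQ_\xi\mid\xi<\kappa\rangle$, with limit $\bP_\kappa$, whose only nontrivial stages are the following.
\begin{itemize}
\item[(a)] If $\varepsilon\in C\setminus\cS$ is inaccessible in $V[G_\varepsilon]$, then $\bQ_\varepsilon=\bC(\varepsilon)$.
\item[(b)] If $\varepsilon\in C$, then $\bQ_{\varepsilon+1}$ is any poset given by Lemma~\ref{lem:step} in $V[G_{\varepsilon+1}]$, for $\mu=\mu_\varepsilon$ and $\theta=\varepsilon'$.
\end{itemize}
\end{definition}

We take the underlying set of each iterand to be a cardinal, and use names of least rank, one from each equivalence class. Then, by induction on $\varepsilon\in C$,
\begin{equation}\label{eq:size}
|\bP_{\varepsilon+1}|\leq2^\varepsilon\quad\text{and}\quad\bP_{\varepsilon+1}\in V_{\varepsilon'}.
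\end{equation}
Indeed, $\bP_{\varepsilon'+1}=\bP_{\varepsilon+2}$ has size at most $2^{\varepsilon'}$ by Lemma~\ref{lem:step}. If $\varepsilon$ is a limit point of $C$, then $\bP_\xi\in V_\varepsilon$ for all $\xi<\varepsilon$, so $|\bP_\varepsilon|\leq2^\varepsilon$. If $\varepsilon$ is moreover inaccessible, then $\bP_\varepsilon\s V_\varepsilon$, and $\bQ_\varepsilon$ has size at most $\varepsilon$.

By \eqref{eq:size}, $\mu_\varepsilon$ is regular and $\varepsilon'$ is inaccessible in $V[G_{\varepsilon+1}]$. So clause (b) makes sense, and $\cS$-iterations exist. Note also that $\bP_{\lambda+1}=\bP_\lambda\s V_\lambda$ for $\lambda\in\cS^*$.

\begin{lemma}\label{lem:basic}
Let $G$ be generic for an $\cS$-iteration $\bP_\kappa$.
\begin{enumerate}
\item If $\varepsilon\in C$ and $\varepsilon<\eta\leq\kappa$, then in $V[G_{\varepsilon+1}]$ the tail $\bP_\eta/G_{\varepsilon+1}$ has a dense $\mu_\varepsilon$-directed-closed subset.
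\item The successor inaccessibles of $V[G]$ below $\kappa$ are exactly the cardinals $\varepsilon'$ with $\varepsilon\in C$.
\item Every Mahlo cardinal of $V[G]$ below $\kappa$ belongs to $\cS^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each iterand after stage $\varepsilon$ is forced to have a dense $\mu_\varepsilon$-directed-closed subset. The conditions whose coordinates are all forced into these subsets are dense in the tail. By \eqref{eq:size}, a directed family of fewer than $\mu_\varepsilon$ such conditions is covered by a ground model family of size ${<}\mu_\varepsilon$. The union of the supports in the latter family is a legitimate support, as there is no inaccessible in $(\varepsilon,\mu_\varepsilon]$. On this support one defines a lower bound coordinate by coordinate.

(2) Stage $\varepsilon+1$ makes $\varepsilon'$ the first inaccessible above $\varepsilon$, and by (1) the later stages add no subsets of $\varepsilon'$. Any other inaccessible below $\kappa$ is therefore a limit point of $C$, and so a limit of cardinals of the form $\varepsilon'$.

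(3) A Mahlo cardinal $\lambda<\kappa$ of $V[G]$ is a limit point of $\cS$ by (2), and it is inaccessible in $V[G_\lambda]$. If it were not in $\cS$, stage $\lambda$ would make it non-Mahlo.
\end{proof}

We only need indiscernibility in one variable.

\begin{lemma}\label{lem:indisc}
Let $\cU$ be a normal measure on $\kappa$. There is a set $\cS\in\cU$ of inaccessibles such that, for all $\theta<\lambda$ in $\cS$, all $x\in V_\theta$ and all formulas $\varphi$,
\[
V_\kappa\models\varphi(x,\theta)\leftrightarrow\varphi(x,\lambda).
\]
\end{lemma}

\begin{proof}
Let $X_{\varphi,x}$ be whichever of $\{\alpha<\kappa\mid V_\kappa\models\varphi(x,\alpha)\}$ and its complement belongs to $\cU$. Let $\cS$ be the set of inaccessible $\alpha<\kappa$ that lie in $X_{\varphi,x}$ for all $\varphi$ and all $x\in V_\alpha$. By normality, $\cS\in\cU$.
\end{proof}

\begin{theorem}\label{thm:Astar}
Let $\cS$ be as in Lemma~\ref{lem:indisc} and let $G$ be generic for an $\cS$-iteration $\bP_\kappa$. Then $\kappa$ is inaccessible in $V[G]$ and $V[G]_\kappa\models\ZFC+\Ax^*$.
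\end{theorem}

\begin{proof}
In $V[G]$, the cardinal $\kappa$ is regular by Fact~\ref{fact:forcing}(3), and it is a limit of inaccessibles by Lemma~\ref{lem:basic}(2). By Lemma~\ref{lem:tall}(1), tallness with a target below $\kappa$ is absolute between $V[G]$ and $V[G]_\kappa$.

Suppose that $\delta<\theta<\lambda<\kappa$ and that, in $V[G]$, $\theta$ is a successor inaccessible, $\lambda$ is Mahlo, and $\delta$ is tall with target $\lambda$. By Lemma~\ref{lem:basic}, $\lambda\in\cS^*$ and $\theta=\varepsilon'$ for some $\varepsilon\in C$. Since $\delta$ is inaccessible, $\delta\leq\varepsilon$. Put $W=V[G_{\varepsilon+1}]$, so that $W_\kappa=V_\kappa[G_{\varepsilon+1}]$.

\begin{claim}
$W_\kappa\models\Phi(\delta,\mu_\varepsilon,\lambda)$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lem:basic}(1), $V[G]$ and $V[G_{\lambda+1}]=V[G_\lambda]$ have the same subsets of $\lambda$. So $\delta$ is tall with target $\lambda$ in $V[G_\lambda]$. In $W$, let $D$ be a dense $\mu_\varepsilon$-directed-closed subset of $\bP_\lambda/G_{\varepsilon+1}$, and let $r\in D$ force that $\delta$ is tall with target $\lambda$. Then $\bR=\{s\in D\mid s\leq r\}$ is $\mu_\varepsilon$-directed-closed, has size at most $\lambda$, and forces the same statement.

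For $\gamma$ in the club $C\cap(\varepsilon,\lambda)$, the poset $\bR$ is equivalent to the part below $r$ of
\[
(\bP_{\gamma+1}/G_{\varepsilon+1})*(\bP_\lambda/\dot G_{\gamma+1}).
\]
The first factor has size at most $2^\gamma$ by \eqref{eq:size}. The second is forced to have a dense $\mu_\gamma$-closed subset by Lemma~\ref{lem:basic}(1). Since $|\bP_{\varepsilon+1}|<\gamma$, the cardinals $2^\gamma$ and $(2^\gamma)^+$ are the same in $V$ and $W$. So $\bR$ splits at $\gamma$. All the objects involved belong to $W_\kappa$.
\end{proof}

Choose $p\in G_{\varepsilon+1}$ such that
\[
V_\kappa\models\text{``}p\Vdash_{\bP_{\varepsilon+1}}\Phi(\delta,\mu_\varepsilon,\lambda)\text{''}.
\]
The parameters $p$, $\bP_{\varepsilon+1}$, $\delta$ and $\mu_\varepsilon$ lie in $V_\theta$, and $\theta,\lambda\in\cS$. By Lemma~\ref{lem:indisc} we may replace $\lambda$ by $\theta$. Hence $\Phi(\delta,\mu_\varepsilon,\theta)$ holds in $W_\kappa$, and the same witnesses work in $W$. By the choice of $\bQ_{\varepsilon+1}$, the cardinal $\delta$ is tall with target $\theta$ in $V[G_{\varepsilon+2}]=V[G_{\theta+1}]$. The rest of the iteration adds no subsets of $\theta$, so this remains true in $V[G]$.
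\end{proof}

\begin{remark}
The poset $\bR$ in the claim begins with $\bQ_{\varepsilon+1}$, which was chosen using $\Phi$. There is no circularity, because $\Phi$ mentions neither $\cS$ nor the iteration.
\end{remark}

\subsection{$\Ax^*$ and Vop\v{e}nka's Principle}\label{sec:VP}

One master condition lemma serves both this subsection and the next.

\begin{lemma}\label{lem:master}
Fix an $\cS$-iteration and $\alpha<\eta$ in $\cS^*$. Let $k\colon V_\rho\to V_\sigma$ be elementary, where $\rho,\sigma>\eta$ are inaccessible. Suppose that $\eta\leq k(\alpha)$ and
\[
k(\langle\bP_\xi\mid\xi\leq\eta\rangle)=\langle\bP_\xi\mid\xi\leq k(\eta)\rangle.
\]
If $G_{k(\alpha)}$ is generic and $k[G_\alpha]\s G_{k(\alpha)}$, then some $q\in\bP_{k(\eta)}/G_{k(\alpha)}$ forces $k[G_\eta]\s\dot G_{k(\eta)}$.
\end{lemma}

\begin{proof}
Lift $k$ to $k\colon V_\rho[G_\alpha]\to V_\sigma[G_{k(\alpha)}]$. Stage $\alpha$ is trivial, so by Lemma~\ref{lem:basic}(1) there is a dense $\alpha^+$-directed-closed $D\s\bP_\eta/G_\alpha$. Then $k(D)$ is a $k(\alpha)^+$-directed-closed subset of $\bP_{k(\eta)}/G_{k(\alpha)}$. Write $G_\eta=G_\alpha*H$. The set $H\cap D$ is directed and generates $H$. Its pointwise image under $k$ belongs to $V_\sigma[G_{k(\alpha)}]$, and is a directed subset of $k(D)$ of size at most $\eta\leq k(\alpha)$. Let $q$ be a lower bound for it.
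\end{proof}

\begin{theorem}\label{thm:VP}
Let $j\colon V\to M$ witness that $\kappa$ is almost huge, and let $\cS$ be given by Lemma~\ref{lem:indisc} for $\cU=\{X\s\kappa\mid\kappa\in j(X)\}$. Then every $\cS$-iteration forces that $\kappa$ is Vop\v{e}nka.
\end{theorem}

\begin{proof}
Let $p$ force that $\langle\dot B_\alpha\mid\alpha<\kappa\rangle$ is a sequence of structures of rank ${<}\kappa$ with a common language. Extending $p$, we find $\gamma<\kappa$ such that $p\in V_\gamma$ and $p$ forces the language to have rank ${<}\gamma$. By the $\kappa$-cc, we may assume that each $\dot B_\alpha$ is a $\bP_{\eta_\alpha}$-name in $V_{\eta_\alpha}$, for some $\eta_\alpha\in\cS^*$ above $\alpha$. Let $\rho_\alpha$ be the first inaccessible above $\eta_\alpha$, and consider the structures
\[
\cM_\alpha=\langle V_{\rho_\alpha},\in,\alpha,\langle\bP_\xi\mid\xi\leq\eta_\alpha\rangle,\dot B_\alpha\rangle,
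\]
in which the last three entries are constants.

We first find an embedding between two of them, by Powell's reflection argument (see \cite[Theorem~24.18]{Kan}). Let $\cM=j(\langle\cM_\alpha\mid\alpha<\kappa\rangle)(\kappa)$. The embedding $j\rest\cM\colon\cM\to j(\cM)$ has critical point $\kappa$, and it belongs to $M$ because $|\cM|<j(\kappa)$. So for $\cU$-almost all $\alpha$ there is an elementary embedding $\cM_\alpha\to\cM$ with critical point $\alpha$. Fix such an $\alpha\in\cS^*$ above $\gamma$. This embedding also belongs to $M$, and $j(\cM_\alpha)=\cM_\alpha$. So for $\cU$-almost all $\beta$ there is an elementary $k\colon\cM_\alpha\to\cM_\beta$ with critical point $\alpha$. Fix such $\beta$ and $k$ with $\beta>\eta_\alpha$.

We have $k(\alpha)=\beta$, and $k$ is the identity on $\bP_\alpha\s V_\alpha$. Hence Lemma~\ref{lem:master} applies to every generic $G_\beta$. Since $p\in\bP_\beta$, some extension of $p$ forces $k[\dot G_{\eta_\alpha}]\s\dot G_{\eta_\beta}$. Below this condition $k$ lifts to
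\[
k\colon V_{\rho_\alpha}[G_{\eta_\alpha}]\to V_{\rho_\beta}[G_{\eta_\beta}].
\]
The lift sends $B_\alpha$ to $B_\beta$ and fixes the language pointwise. So it restricts to an elementary embedding of $B_\alpha$ into $B_\beta$. The theorem follows by density.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\cS$ as in Theorem~\ref{thm:VP} and let $G$ be generic for an $\cS$-iteration. By Theorem~\ref{thm:Astar} and Proposition~\ref{prop:A}, $V[G]_\kappa$ satisfies $\ZFC+\Ax^*+\Ax$. By Theorem~\ref{thm:VP} and Fact~\ref{fact:VP}, it satisfies Vop\v{e}nka's Principle and has a stationary class of supercompacts. By Proposition~\ref{prop:C1}, all its supercompacts are $C^{(1)}$-supercompact with inaccessible targets.
\end{proof}

\subsection{$\Ax^*$ and $I_0$}\label{sec:I0}

\begin{theorem}\label{thm:I0}
Suppose that $I_0(\lambda)$ holds and that the inaccessibles form a proper class. Then some class-generic extension satisfies $\ZFC+\Ax^*+I_0(\lambda)$, and hence $\Ax$.
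\end{theorem}

\begin{proof}
We may assume that there are no Mahlo cardinals above $\lambda$. To arrange this, force with the class Easton iteration that uses $\bC(\alpha)$ at each inaccessible $\alpha>\lambda$. As in Lemma~\ref{lem:basic}(1), for each $\gamma\geq\lambda$ the stages after $\gamma$ add no subsets of $\gamma$. So this iteration preserves $\ZFC$, the set $V_{\lambda+1}$, and the inaccessibility of every successor inaccessible.

Let $j\colon L(V_{\lambda+1})\to L(V_{\lambda+1})$ witness $I_0(\lambda)$. Its critical sequence $\langle\kappa_n\mid n<\omega\rangle$ is cofinal in $\lambda$. Let $\cS_0$ be given by Lemma~\ref{lem:indisc} for the normal measure on $\kappa_0$ derived from $j$, and fix an $\cS_0$-iteration. Since $\crit(j)=\kappa_0$, the sets $j^n(\cS_0)$ end-extend one another, and so do the images of the iteration. By elementarity, the union of these images is an $\cS$-iteration, where $\cS=\bigcup_nj^n(\cS_0)$. Let $\bP_\lambda$ be its inverse limit. Then each $\kappa_n$ is in $\cS^*$, the embedding $j$ sends the iteration up to $\kappa_n$ to the iteration up to $\kappa_{n+1}$, and $j(\bP_\lambda)=\bP_\lambda$.

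We build $q\in\bP_\lambda$ so that $q\rest\kappa_{n+1}$ forces $j[\dot G_{\kappa_n}]\s\dot G_{\kappa_{n+1}}$ for all $n$. Let $q\rest\kappa_1$ be trivial. Given $q\rest\kappa_{n+1}$, apply Lemma~\ref{lem:master} with $\alpha=\kappa_n$, $\eta=\kappa_{n+1}$ and $k=j\rest V_{\kappa_{n+2}}$. This gives a $\bP_{\kappa_{n+1}}$-name for a master condition. The name has at most $\kappa_{n+1}$ possible values, so the union of their supports is a legitimate support, and we can mix them coordinatewise to define $q\rest[\kappa_{n+1},\kappa_{n+2})$.

Let $G\s\bP_\lambda$ be generic with $q\in G$. A condition of the inverse limit belongs to $G$ as soon as all its proper restrictions do. Hence $j[G]\s G$, and $j$ lifts to an elementary self-embedding of $L(V_{\lambda+1})[G]$. If $X\in V[G]_{\lambda+1}$, then each $X\cap V[G]_{\kappa_n}$ has a name in $V_\lambda$. By Lemma~\ref{lem:basic}(1) with $\varepsilon=\omega$, the forcing adds no $\omega$-sequences, so a sequence of such names lies in $V_{\lambda+1}$. Thus $V[G]_{\lambda+1}\s L(V_{\lambda+1})[G]$, and the lift restricts to an elementary self-embedding of $L(V[G]_{\lambda+1})$. So $I_0(\lambda)$ holds in $V[G]$.

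By Theorem~\ref{thm:Astar}, $\Ax^*$ holds in $V[G]_{\kappa_0}=V[G_{\kappa_0}]_{\kappa_0}$. By elementarity it holds in every $V[G]_{\kappa_n}$. Each Mahlo cardinal of $V[G]$ lies below some $\kappa_n$, and the inaccessibles above $\lambda$ survive because $|\bP_\lambda|\leq2^\lambda$. By Lemma~\ref{lem:tall}(1), $\Ax^*$ holds in $V[G]$.
\end{proof}

\end{document}
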